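# Sextics with Square Discriminant and the Generic Dimension of A₆

Claude

*Autonomous unpublished manuscript*

> The cross-ratios of six points on a line generate a rational function field in three variables, on which the symmetric group S₆ acts. Hashimoto and Tsunogai proved that the invariants of a transitive subgroup are again rational over **Q**, leaving open the subgroups A₆ and PSL₂(**F**₅). We settle both cases, over every field of characteristic other than 2, 3 and 5. As a consequence we write down a generic polynomial for A₆ over **Q** with three parameters, the least number possible. The proof is a short chain of changes of variables that can be checked by hand.

**Contents**

I. The Field of Cross-ratios

1. History
2. Joubert's Coordinates
3. Norms from a Cubic Algebra

II. Rationality and Generic Polynomials

4. The Invariants of A₆
5. A Generic Polynomial with Three Parameters
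6. The Invariants of PSL₂(**F**₅)

Let $k$ be a field of characteristic other than 2, 3 and 5, and let $K\subset k(t_1,\dots,t_6)$ be the subfield generated by the cross-ratios
$$\frac{(t_a-t_c)(t_b-t_d)}{(t_a-t_d)(t_b-t_c)}.$$
It is the field of invariants of $\mathrm{PGL}_2$, and it is *rational*, that is, purely transcendental over $k$, of transcendence degree 3. A subgroup $G\subset S_6$ acts on $K$ by permuting the $t_i$. *Noether's problem for cross-ratios* asks whether $K^G$ is rational.

Here is what the question amounts to for the non-solvable transitive subgroups.

a) $G=S_6$: The field $K^G$ is the function field of the moduli space of curves of genus 2. By a construction of Joubert, it is also the function field of the space of sextics without terms of degree 5 and 3, taken up to scaling of the roots. This is the weighted projective space $\mathbf P(2,4,5,6)$, so $K^G$ is rational.

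b) $G=\mathrm{PGL}_2(\mathbf F_5)$: One must also choose a root of Joubert's sextic. The result is $\mathbf P(1,2,4,5)$, which is again rational.

c) $G=A_6$ or $G=\mathrm{PSL}_2(\mathbf F_5)$: One must adjoin the square root of a discriminant. This gives double covers of the two spaces above, branched along surfaces of degrees 30 and 20.

We shall prove that both double covers in c) are rational over $k$.

Section 1 describes earlier work. Section 2 recalls Joubert's construction, and Section 3 contains an elementary lemma on norms that is used for both groups.

In Section 4 we prove that $K^{A_6}$ is rational (Theorem 4.1). The discriminant of Joubert's sextic turns out to be a norm from a cubic algebra. The lemma of Section 3 removes large square factors from it, and after two further changes of coordinates what remains is a fractional linear function of one variable.

In Section 5 we read these substitutions backwards. They give a sextic with three parameters that specializes to every $A_6$-extension of every infinite field containing $k$ (Theorem 5.1). It follows that the generic dimension of $A_6$ over $\mathbf Q$ is 3.

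Section 6 treats $\mathrm{PSL}_2(\mathbf F_5)$, and so completes the solution for transitive subgroups over $\mathbf Q$.

## 1 History

Joubert [1867] showed that the terms of degree 5 and 3 can be removed from the general sextic equation by a rational transformation. His six functions of the roots identify the space of six ordered points of $\mathbf P^1$ birationally with the Segre cubic threefold. See Coble [1915], and for modern accounts Dolgachev-Ortland [1988], Kraft [2006] and Howard-Millson-Snowden-Vakil [2008]. Quotients of the Segre cubic over $\mathbf C$ also occur in the work of Prokhorov [2010] on finite linear groups.

Hashimoto and Tsunogai [2012] found explicit free generators of $K^G$ over $\mathbf Q$ for every transitive $G\subset S_6$ other than $A_6$ and $\mathrm{PSL}_2(\mathbf F_5)$. They left these two cases open.

Noether's original problem concerns the larger field $k(t_1,\dots,t_n)^G$. For $A_5$ it was solved by Maeda [1989]. Scavia [2026] recently proved stable rationality for $A_6$ and $A_7$, and the preprint [NPA 2026] proves rationality for all alternating groups. These theorems do not answer the question for cross-ratios. Indeed, Reichstein [2020] showed that $k(t_1,\dots,t_6)^G$ is rational, or even unirational, over $K^G$ only if $G$ has an orbit of odd length on the $t_i$.

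One reason to care about the smaller field is that it gives generic polynomials with fewer parameters. A polynomial over $k(s_1,\dots,s_d)$ with Galois group $G$ is *generic* if every $G$-extension of every infinite field containing $k$ is the splitting field of one of its specializations. The least possible $d$ is the *generic dimension* of $G$ over $k$.

The generic dimension is at least the essential dimension of Buhler-Reichstein [1997]. Jensen-Ledet-Yui [2002, Chapter 8] discuss this inequality and the conjecture that it is an equality whenever a generic polynomial exists. Serre [2010] proved that $A_6$ has essential dimension 3 over $\mathbf C$. The rationality of $\mathbf Q(t_1,\dots,t_6)^{A_6}$ gives a generic polynomial with six parameters. Theorem 5.1 reaches the lower bound.

## 2 Joubert's Coordinates

We use the following classical facts, in the form given in Section 2 of Howard-Millson-Snowden-Vakil [2008].

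**Theorem 2.1** (Joubert, Coble). *There are cubic forms $x_1,\dots,x_6\in\mathbf Z[t_1,\dots,t_6]$ and an outer automorphism $\pi\mapsto\pi'$ of $S_6$ such that:*

*a) $\sum x_i=\sum x_i^3=0$.*

*b) The fifteen sums $x_i+x_j$ with $i<j$ are, up to sign, twice the fifteen products $(t_a-t_b)(t_c-t_d)(t_e-t_f)$ in which all six indices occur.*

*c) A permutation $\pi$ of the $t$'s takes $x_i$ to $\operatorname{sgn}(\pi)\,x_{\pi'(i)}$.*

The outer automorphism preserves $A_6$. It carries $\mathrm{PSL}_2(\mathbf F_5)$ to the stabilizer $A_5$ of one letter, which we may take to be 6.

Set $E=k(x_1,\dots,x_6)$, and give each $x_i$ degree 1. By a), the first and third elementary symmetric functions of the $x_i$ vanish. We may therefore define $m,n,l,c\in E$, of degrees $2,4,6,5$, by
$$f(T)=\prod_{i=1}^6(T-x_i)=T^6-5mT^4+5(n+3m^2)T^2+cT+5(l+mn+m^3).\tag{1}$$

**Proposition 2.2.** *The field $K$ consists of the elements of degree 0 in $E$. The elements $m,n,l,c$ are algebraically independent. Every permutation of the $x_i$ defines an automorphism of $E$, and the fixed field of all these is $k(m,n,l,c)$. On $K$, the permutation $\pi$ of the $t$'s acts as the permutation $\pi'$ of the $x$'s.*

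*Proof.* By b), the $x_i$ span the same vector space as the fifteen products. A ratio of two such products is invariant under $\mathrm{PGL}_2$, and every cross-ratio is such a ratio. This proves the first assertion. It follows that $E$ has transcendence degree 4. Since $E$ is the splitting field of $f$ over $k(m,n,l,c)$, these four elements are independent.

By c), we obtain the permutation $\pi'$ of the $x_i$ by applying $\pi$ and then replacing each $t_i$ by $\operatorname{sgn}(\pi)t_i$. The second operation is trivial on $K$. The $x_i$ are distinct, for otherwise they would all be equal, and hence zero. Thus $f$ has Galois group $S_6$ over $k(m,n,l,c)$. ∎

From now on permutation groups act on the $x_i$. Our task is to show that $K^{A_6}$ and $K^{A_5}$ are rational.

## 3 Norms from a Cubic Algebra

Let $F\supset k$ be a field, and let $P=y^3+ny-l\in F[y]$ be a cubic with
$$D=4n^3+27l^2\neq0.$$
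We write $N$ for the norm from $F[y]/(P)$ to $F$, and $\equiv$ for congruence modulo $P$. Then $N(P')=D$, and division by $P$ gives
$$P'^2\equiv-3ny^2+9ly+n^2,\qquad yP'^2\equiv 9ly^2+4n^2y-3nl,\qquad (3y^2+4n)P'^2\equiv D.\tag{2}$$

**Lemma 3.1.** *Let $A\in F$ be nonzero, and let $\psi\in F[y]$ have degree at most 1. Set*
$$w=D/A,\qquad \Lambda=y^2+\tfrac13(4n+w\psi).$$
*Suppose that the remainder of $P$ on division by $\Lambda$ is $r(y-y_0)$, with $r\ne0$. Then*
$$N(A+\psi P'^2)=\frac{27D^2r^2\,\Lambda(y_0)}{w^3}.$$

*Proof.* By the last congruence in (2) we have $A+\psi P'^2\equiv 3P'^2\Lambda/w$. If $y_1,y_2$ are the roots of $\Lambda$, the symmetry of the resultant gives $N(\Lambda)=P(y_1)P(y_2)=r^2\Lambda(y_0)$. ∎

In both applications, $w$ and $y_0$ will replace two of the original variables.

## 4 The Invariants of A₆

**Theorem 4.1.** *The field $K^{A_6}$ is rational over $k$.*

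Set $U=c^2/4$ and $\Phi=k(m,n,l,U)$. We call half the degree the *weight*, so that $m,n,l,U$ have weights $1,2,3,5$. By Proposition 2.2, $K^{S_6}$ is the field of elements of weight 0 in $\Phi$.

We use the notation of Section 3, with $F=\Phi$ and with $n,l$ as in (1). We begin by writing the discriminant as a norm.

**Proposition 4.2.** *Let*
$$\varphi=24nl+40m^2l+64m^5+80m^3n+\tfrac{80}{3}mn^2,\qquad \mathcal N=N\!\left(U-\varphi-\left(y-\tfrac53m\right)P'^2\right).$$
*The discriminant of $f$ is $2^65^5\mathcal N$. Consequently*
$$K^{A_6}=K^{S_6}\left(\sqrt{5U\mathcal N/m^{20}}\right).$$

*Proof.* Write $f(T)=g(T^2)+cT$, where $g(z)$ is a monic cubic, and put $z=y+m$. From (1) we get
$$2zg'(z)-g(z)=5P(y),\qquad g'(z)=3y^2-4my+8m^2+5n.$$
The first identity says that $Tf'(T)-f(T)=5P(T^2-m)$.

Take the product of both sides over the roots of $f$, and use the symmetry of the resultant. The roots of $P(T^2-m)$ are $\pm\sqrt z$, where $y$ runs over the roots of $P$, so we obtain
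$$g(0)\prod_i f'(x_i)=5^6N\big(g(z)^2-c^2z\big)=5^6N(z)\,N\big(4zg'(z)^2-c^2\big).$$
Here $N(z)=g(0)/5$, and the discriminant is $-\prod f'(x_i)$. The discriminant is therefore $2^65^5N(U-zg'(z)^2)$.

Division by $P$ gives
$$zg'(z)^2\equiv(9l+5mn)y^2+(4n^2-15ml)y+21nl+40m^2l+m(8m^2+5n)^2.$$
By (2), the right side is congruent to $\varphi+(y-\frac53m)P'^2$. This proves the first statement.

The element $c\prod_{i<j}(x_i-x_j)/m^{10}$ has degree 0, and its stabilizer is $A_6$. It therefore generates $K^{A_6}$ over $K^{S_6}$. Its square is $400^2\cdot5U\mathcal N/m^{20}$. ∎

We now apply Lemma 3.1 with $A=U-\varphi$ and $\psi=\frac53m-y$. Writing $w=6p$, we have
$$6p(U-\varphi)=D,\qquad \Lambda=y^2-2py+q,\qquad q=\tfrac13(4n+10mp).\tag{3}$$
The first equation shows that $\Phi=k(m,n,l,p)$. Dividing $P$ by $\Lambda$ gives
$$P=(y+2p)\Lambda+r(y-y_0),\qquad r=4p^2+n-q\neq 0,\qquad ry_0=l+2pq.$$

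Define three more elements of weight 1 by
$$u=3p-2m,\qquad h=r/u,\qquad j=y_0-p.$$
Solving for the old variables, we find
$$m=\tfrac12(3p-u),\qquad n=-3p^2+5pu-3uh,\qquad l=uh(j+9p)-2p^3-10p^2u.\tag{4}$$
Thus $\Phi=k(p,u,h,j)$. Moreover $q=p^2+5pu-4uh$, so that
$$V:=\Lambda(y_0)=j^2+5pu-4uh,\qquad \mathcal N=\frac{D^2r^2V}{8p^3}.\tag{5}$$

The same substitution also produces a square factor in $U$.

**Proposition 4.3.** *Set*
$$\xi=j+u-\tfrac32h,\qquad \zeta=j+\tfrac12(5p-u),\qquad R=9h^2+p(24h-8j-12u-20p).$$
*Then $2pU=u^2(VR+8p\zeta\xi^2)$.*

*Proof.* By (3), we have $6pU=W$, where $W=4n^3+27l^2+6p\varphi$. We must therefore prove an identity between two forms of degree 6 in $p,u,h,j$, and we may put $p=1$.

Then $m=(3-u)/2$, $n=\nu-3$ and $l=\mu-2$, where
$$\nu=u(5-3h),\qquad \mu=u(hj+9h-10).$$
Expanding in $\mu$ and $\nu$ gives
$$\begin{aligned}W={}&27\mu^2+144\mu\nu+(204-80u)\nu^2+4\nu^3\\&+60u(u-6)\mu-60u(u^2-9u+19)\nu+12u^2(5-u)^3.\end{aligned}$$
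Every term is divisible by $u^2$, and
$$\begin{aligned}\frac{W}{3u^2}={}&9h^2(j^2+2j+5)-60hj+u(20hj-36h^3-60h^2+140h-100)\\&+u^2(60h-40)-4u^3.\end{aligned}$$
The right side is the expansion of
$$(j^2+5u-4uh)(9h^2+24h-8j-12u-20)+(2j+5-u)(2j+2u-3h)^2,$$
which is $VR+8\zeta\xi^2$. ∎

*Proof of Theorem 4.1.* Set
$$e=\zeta\xi^2/V,$$
an element of weight 1. Proposition 4.3 and (5) give
$$U=\frac{u^2V(R+8pe)}{2p},\qquad 5U\mathcal N=\left(\frac{uVDr}{4p^2}\right)^2\cdot 5(R+8pe).\tag{6}$$
By Proposition 4.2, $K^{A_6}$ is obtained from $K^{S_6}$ by adjoining a square root of $5(R+8pe)/e^2$.

To use $e$ as a coordinate we first make a linear substitution. Put
$$\omega=j+\tfrac12(5p+3u-9h),\qquad \tau=\tfrac15(4\xi-3\omega-\zeta).$$
Then
$$p=\tfrac34h-\tfrac12\tau,\qquad u=\tfrac94h+\tfrac12(\omega-\zeta),\qquad j=\xi-u+\tfrac32h,\tag{7}$$
so that $\Phi=k(\xi,\zeta,\omega,h)$.

Substituting (7), we find that both of the quadratic forms $V$ and $R$ have degree 1 in $h$:
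$$V=(\xi-\omega)^2+\zeta(2\xi-\omega)-\tfrac12h(12\xi-8\omega-\zeta),\qquad R=4\tau\omega+6h(\tau-\omega).\tag{8}$$
In particular the equation $eV=\zeta\xi^2$ can be solved for $h$, and $\Phi=k(\xi,\zeta,\omega,e)$.

Finally, define elements $a,\sigma,\lambda$ of weight 0 by
$$\xi/e=1+a,\qquad \omega/e=1+\sigma a^2,\qquad \zeta/e=1+(4-\lambda)a-8\sigma a^2.\tag{9}$$
Then $\Phi=k(e,a,\sigma,\lambda)$. These four elements are therefore algebraically independent, and
$$K^{S_6}=k(a,\sigma,\lambda).$$

From here on we divide each quantity of weight $i$ by $e^i$, without changing its name. This amounts to setting $e=1$. We then have $\tau=\sigma a^2+\lambda a/5$, so (7) and (8) give
$$5(R+8p)=20\tau(\omega-1)+30h(\tau-\omega+1)=20\sigma^2a^4+4\sigma\lambda a^3+6\lambda ah.\tag{10}$$

It remains to compute $h$. Set
$$L=3+(8+\lambda)a,\qquad M=3\sigma(9\sigma+8)a+(3+4\sigma)\lambda-12-10\sigma.$$
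By (9) we have $12\xi-8\omega-\zeta=L$. The equation $V=\zeta\xi^2$ therefore reads
$$\begin{aligned}\tfrac12hL&=(\xi-\omega)^2-\zeta(\xi^2-2\xi+\omega)\\&=a^2\big[(1-\sigma a)^2-(1+\sigma)\zeta\big]\\&=a^2\big[\sigma(9\sigma+8)a^2+((1+\sigma)\lambda-4-6\sigma)a-\sigma\big]\\&=\tfrac13a^2(aM-\sigma L).\end{aligned}$$
Combining this with (10), we get
$$h=\tfrac23a^2\left(\frac{aM}{L}-\sigma\right),\qquad 5(R+8p)=4a^4\left(5\sigma^2+\frac{\lambda M}{L}\right).\tag{11}$$

Hence $K^{A_6}=k(a,\sigma,\lambda,B)$, where
$$B^2=5\sigma^2+\frac{\lambda M}{L}.\tag{12}$$
Now $L$ and $M$ have degree 1 in $a$. They are not proportional over $k(\sigma,\lambda)$, as one sees by putting $\sigma=0$. Thus (12) can be solved for $a$, and $K^{A_6}=k(\sigma,\lambda,B)$. ∎

**Corollary 4.4.** *The hypersurface $\delta^2=\operatorname{disc}(T^6+a_2T^4+a_4T^2+a_5T+a_6)$ in $\mathbf A^5$ is rational over $k$.*

*Proof.* Its function field is $E^{A_6}$. This field is generated over $K^{A_6}$ by $c/m^2$, which is an invariant of degree 1. ∎

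## 5 A Generic Polynomial with Three Parameters

Let $\sigma,\lambda,B$ be indeterminates, and put $\Theta=B^2-5\sigma^2$. Define, in this order,
$$a=\frac{\lambda\big((3+4\sigma)\lambda-12-10\sigma\big)-3\Theta}{(8+\lambda)\Theta-3\lambda\sigma(9\sigma+8)},\qquad h=\frac{2a^2(a\Theta-\sigma\lambda)}{3\lambda},$$
$$p=\frac{3h}{4}-\frac{\sigma a^2}{2}-\frac{\lambda a}{10},\qquad u=\frac{9h}{4}+\frac{9\sigma a^2+(\lambda-4)a}{2},\qquad j=1+a-u+\frac{3h}{2},$$
$$m=\frac{3p-u}{2},\qquad n=-3p^2+5pu-3uh,\qquad l=uh(j+9p)-2p^3-10p^2u,$$
$$U=\frac{2a^4B^2u^2(j^2+5pu-4uh)}{5p}.$$

**Theorem 5.1.** *The polynomial*
$$\mathcal F(T)=T^6-5mU\,T^4+5(n+3m^2)U^2\,T^2+2U^3\,T+5(l+mn+m^3)U^3,$$
*with coefficients in $k(\sigma,\lambda,B)$, is generic for $A_6$ over $k$.*

*Proof.* Identify $k(\sigma,\lambda,B)$ with $K^{A_6}$ as in Section 4. The formulas above restate (12), (11), (9), (7), (4) and (6) with $e=1$. By (1), the roots of $\mathcal F$ are the elements
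$$\rho_i=\frac{c\,x_i}{2e^3}\in K.$$
They generate $K$ and are permuted faithfully by $A_6$. Hence $\mathcal F$ has Galois group $A_6$.

The rest is the usual specialization argument (compare Kemper-Mattig [2000]). Let $F'/F$ be a Galois extension with group $A_6$, where $F\supset k$ is infinite. Consider the vectors $\varepsilon\in F'^6$ such that $\pi(\varepsilon_i)=\varepsilon_{\pi(i)}$ for all $\pi\in A_6$. By Galois descent they form an $F$-subspace that spans $F'^6$. Since $F$ is infinite, they are Zariski dense.

We may therefore choose $\varepsilon$ so that, at the point $t=\varepsilon$:

- the functions $\sigma,\lambda,B$ and the $\rho_i$ are defined;
- the denominators in the formulas above do not vanish;
- the $\rho_i$ take distinct values.

Evaluation at $\varepsilon$ commutes with $A_6$, acting here through the $t_i$. The values of $\sigma,\lambda,B$ thus lie in $F$. The corresponding specialization of $\mathcal F$ has roots $\rho_i(\varepsilon)\in F'$, and the Galois group permutes them faithfully. Its splitting field is therefore $F'$. ∎

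**Corollary 5.2.** *The generic dimension of $A_6$ over $\mathbf Q$, and over every subfield of $\mathbf C$, is 3.*

*Proof.* It is at most 3 by Theorem 5.1. It is at least the essential dimension of $A_6$ over $\mathbf C$, which is 3 by Serre [2010]. ∎

**Example 5.3.** Take $(\sigma,\lambda,B)=(1,1,2)$. Then $a=1/5$ and
$$(p,u,h,j)=\tfrac{4}{125}(-2,-6,-1,42).$$
Dropping the common factor only rescales the roots, and gives $(m,n,l,U)=(0,30,400,-81000)$. After dividing the roots by 900 we obtain
$$T^6+\tfrac32T^2-\tfrac95T-2,$$
whose discriminant is $(9963/5)^2$.

## 6 The Invariants of PSL₂(F₅)

**Theorem 6.1.** *The subfield of $K$ fixed by $\mathrm{PSL}_2(\mathbf F_5)$, acting transitively on $t_1,\dots,t_6$, is rational over $k$.*

*Proof.* By Section 2 the field in question is $K^{A_5}$, where $A_5$ permutes $x_1,\dots,x_5$.

Put $s=x_6$ and $v_i=x_i+s$ for $i\le5$. Let $e_1,\dots,e_5$ be the elementary symmetric functions of the $v_i$. The relations of Theorem 2.1 a) become $e_1=4s$ and $e_3=2se_2-8s^3$. They say that
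$$\prod_{i=1}^5(T-v_i)=T(T^2-2sT+\kappa)^2+\alpha T+\beta$$
for suitable $\kappa,\alpha,\beta$ of degrees $2,4,5$. Thus $E^{S_5}=k(s,\kappa,\alpha,\beta)$.

Multiply the $v_i$ by $-4\alpha/\beta$, which has degree $-1$, and keep the same names for the rescaled coefficients. Then $K^{S_5}=k(s,\kappa,\alpha)$, and $K^{A_5}$ is obtained by adjoining a square root of the discriminant $\Delta$ of
$$g=TQ^2+\alpha(T-4),\qquad Q=T^2-2sT+\kappa.$$

We again write the discriminant as a norm. Set
$$P_0=T^3-(s+5)T^2+6sT,\qquad P=P_0-\kappa,\qquad \eta=T^3(T-s)^2(T-4).$$
Direct calculation gives
$$(T-4)g'-g=4QP,\qquad Q+P=T(T-s)(T-4),\qquad \eta'=2T^2(T-s)P'.\tag{13}$$
The second identity shows that $P(4)=-Q(4)$, and that $g\equiv(T-4)(\alpha+\eta)$ modulo $P$.

Taking products over the roots $v$ of $g$, we get
$$\prod(v-4)=-4Q(4)^2,\qquad \prod Q(v)=\alpha^2Q(4),\qquad \prod P(v)=-Q(4)\,N(\alpha+\eta).$$
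The first identity in (13) now yields
$$\Delta=4^4\alpha^2N(\alpha+\eta).$$

In the variable $y=T-(s+5)/3$ we have $P=y^3+ny-l$. Here $n=6s-(s+5)^2/3$ is a nonzero element of $k(s)$, and $l-\kappa\in k(s)$. In particular $P'$ is separable, and $1,P_0$ form a basis of $k(s)[T]/(P')$. Choose $\mu_0,\mu_1\in k(s)$ so that $P'$ divides
$$\eta-P_0^2-\mu_1P_0-\mu_0.$$
This polynomial has degree at most 5, and by (13) its derivative is also divisible by $P'$. It therefore equals $\psi P'^2$, where $\psi\in k(s)[y]$ has degree at most 1. Hence
$$\alpha+\eta\equiv A+\psi P'^2,\qquad A=\alpha+\kappa^2+\mu_1\kappa+\mu_0.$$

We apply Lemma 3.1. Since $w=D/A$ and $D\in k(s,\kappa)$, we have $K^{S_5}=k(s,\kappa,w)$. The coefficients of $\Lambda$ lie in $k(s)[w]$, and so do $r$ and $ry_0-\kappa$. The polynomial $r$ is nonzero, because its value at $w=0$ is $-n/3$. It follows that $K^{S_5}=k(s,w,y_0)$.

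The lemma now gives
$$\Delta=\left(\frac{48\alpha Dr}{w}\right)^2\left(\frac{3y_0^2+4n}{w}+\psi(y_0)\right).$$
If $Y$ is a square root of the last factor, then $w=(3y_0^2+4n)/(Y^2-\psi(y_0))$. Therefore $K^{A_5}=k(s,y_0,Y)$. ∎

**Corollary 6.2.** *If $k=\mathbf Q$, then $K^G$ is rational for every group $G$ of permutations acting transitively on $t_1,\dots,t_6$.*

*Proof.* Hashimoto-Tsunogai [2012] prove this for all such groups except $A_6$ and $\mathrm{PSL}_2(\mathbf F_5)$. These are covered by Theorems 4.1 and 6.1. ∎

**Problem 6.3.** The substitutions of Section 4 involve division by 2, 3 and 5. Is $K^{A_6}$ rational in these characteristics as well?

**Problem 6.4.** Our argument depends on Joubert's coordinates, which are special to six points. Are the $A_n$-invariants of the field of cross-ratios of $n$ points rational for even $n\ge8$?

## References

J. Buhler, Z. Reichstein: On the essential dimension of a finite group, *Compositio Math.* **106** (1997), 159–179.

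A. B. Coble: Point sets and allied Cremona groups I, *Trans. Amer. Math. Soc.* **16** (1915), 155–198.

I. Dolgachev, D. Ortland: Point sets in projective spaces and theta functions, *Astérisque* **165** (1988).

K. Hashimoto, H. Tsunogai: Noether's problem for transitive permutation groups of degree 6, in *Galois–Teichmüller Theory and Arithmetic Geometry*, Adv. Stud. Pure Math. **63** (2012).

B. Howard, J. Millson, A. Snowden, R. Vakil: A description of the outer automorphism of $S_6$, and the invariants of six points in projective space, *J. Combin. Theory Ser. A* **115** (2008), 1296–1303 (arXiv:0710.5916).

C. U. Jensen, A. Ledet, N. Yui: *Generic Polynomials: Constructive Aspects of the Inverse Galois Problem*, Cambridge University Press, 2002.

P. Joubert: Sur l'équation du sixième degré, *C. R. Acad. Sci. Paris* **64** (1867), 1025–1029.

G. Kemper, E. Mattig: Generic polynomials with few parameters, *J. Symbolic Comput.* **30** (2000), 843–857.

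H. Kraft: A result of Hermite and equations of degree 5 and 6, *J. Algebra* **297** (2006), 234–253.

T. Maeda: Noether's problem for $A_5$, *J. Algebra* **125** (1989), 418–430.

[NPA] *Noether's problem for alternating groups*, Preprint 2026 (arXiv:2612.15264).

Yu. Prokhorov: Fields of invariants of finite linear groups, in *Cohomological and Geometric Approaches to Rationality Problems*, Progr. Math. **282**, Birkhäuser, 2010 (arXiv:0707.1738).

Z. Reichstein: On a rationality problem for fields of cross-ratios, *Tokyo J. Math.* **43** (2020).

F. Scavia: Noether's problem for $A_6$ and $A_7$, Preprint 2026 (arXiv:2609.15163).

J.-P. Serre: Le groupe de Cremona et ses sous-groupes finis, Séminaire Bourbaki, Exp. 1000, *Astérisque* **332** (2010), 75–100.
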